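\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hfl}{HFL$_{\mathbb N}$\xspace}
\newcommand{\N}{\mathbb N}
\newcommand{\tN}{\mathbf N}
\newcommand{\tD}{\mathbf D}
\newcommand{\tO}{\mathbf\Omega}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\lfp}{\mathrm{lfp}}
\newcommand{\gfp}{\mathrm{gfp}}
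\newcommand{\er}[1]{{\leftarrow}_{#1}}

\title{\hfl Is the Absolute Fragment of Higher-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higher-order programs can be verified by translating their specifications into
\hfl, a logic with natural numbers and fixed-points of monotone higher-order
predicates. We determine the expressive power of this logic. Over arbitrary
background structures, a property is definable in \hfl if and only if it is
defined by a sentence of higher-order logic that is \emph{absolute}: its truth
value is the same in all well-founded Henkin models of some finite order. The
translations in both directions are effective. We deduce that the relations on
numbers and sets definable in \hfl are exactly those that are provably
$\Delta^1_2$ in higher-order arithmetic, and that every $\Pi^1_3$ theorem of
higher-order arithmetic has a witnessing function definable in \hfl.
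\end{abstract}

\noindent\textbf{Keywords:} fixed-point logic, higher-order logic, expressive
completeness, Henkin model, infinite game

\section{Introduction}

A growing range of verification problems for higher-order programs has been
reduced to validity checking in \hfl~\cite{ktw18,wtok19}, an arithmetic
extension of the higher-order fixed-point logic HFL~\cite{vv04}. Kori, Tsukada
and Kobayashi~\cite{ktk21} equipped \hfl with a cyclic proof system, and with
an infinitary one that is complete for sequents without higher-order free
variables. The known reductions were each designed for one class of problems.
They leave open how far the approach reaches: which properties can be expressed
in \hfl at all? For the modal $\mu$-calculus, the corresponding question was
settled by Janin and Walukiewicz~\cite{jw96}, who identified it with the
bisimulation-invariant fragment of monadic second-order logic. For \hfl,
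Tsukada~\cite{tsukada20} showed that validity is harder than in first-order
fixed-point arithmetic, but to our knowledge no characterization has been
published.

We prove an expressive completeness theorem for \hfl, with full higher-order
logic (HOL) as the yardstick. A Henkin model interprets the quantifiers of HOL
over some of the predicates, not necessarily all. Call such a model
\emph{well-founded} if every relation that it regards as well-founded really
is so. Call a sentence \emph{absolute} if, for some finite order $n$, all
well-founded Henkin models of order $n$ over the same structure agree on it.
For example, consider the following sentence about two relations $<_1$ and
$<_2$:
\[
 \mathit{WellOrder}(<_1)\land\mathit{WellOrder}(<_2)\land
 \exists f.\ \text{``$f$ is an isomorphism from $<_1$ to $<_2$''}.
\]
It quantifies over functions, yet no well-founded Henkin model can be mistaken
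about it. In contrast, a Henkin model may regard a countable domain as
uncountable because it lacks an enumeration. Our main result
(Theorem~\ref{thm:main}) is that
\begin{center}
\emph{a class of structures is definable in \hfl if and only if\\
it is definable by an absolute sentence of HOL.}
\end{center}
Thus monotone fixed-points can replace every use of negation and higher-order
quantification, as long as the meaning of the whole sentence does not depend on
which predicates exist.

Over the natural numbers the theorem takes a proof-theoretic form: \hfl defines
exactly the relations that are provably $\Delta^1_2$ in higher-order arithmetic
(Theorem~\ref{thm:delta}). This gives a general criterion for reducibility to
\hfl. A $\Sigma^1_2$ formula asserts that there is a certificate, such as an
invariant or a strategy, for which a relation computed from it is well-founded.
Suppose that a verification problem has certificates of this kind for both
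answers, and that higher-order arithmetic proves that every instance has a
certificate for exactly one answer. Then the problem is expressible in \hfl,
and the formula can be computed from that proof. Conversely, every problem
expressible in \hfl has such certificates.

The main difficulty is that \hfl has no real quantifiers over predicates. Since
all formulas are monotone, such a quantifier would only substitute the top or
the bottom element. Instead of evaluating an HOL sentence directly, we let two
players present Henkin models, one for the sentence and one against it,
following an idea of Friedman~\cite{friedman71}. If either player presents a
certain canonical model, an arithmetical condition on the play identifies that
player. We then show that higher-order fixed-points compute the winner of every
game with an arithmetical winning condition.

Sections~\ref{sec:hfl} and~\ref{sec:hol} define the two logics and state the
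main theorem. Section~\ref{sec:abs} proves that \hfl is absolute.
Section~\ref{sec:games} constructs formulas that solve games, and
Section~\ref{sec:complete} uses them to prove expressive completeness.
Section~\ref{sec:arith} treats arithmetic. Related work is discussed in
Section~\ref{sec:related}, and Section~\ref{sec:concl} closes with open
questions. We work in ZFC; ``countable'' includes ``finite''.

\section{\hfl over a Background Structure}\label{sec:hfl}

This section recalls \hfl. As is usual for higher-order constrained Horn
clauses~\cite{bor18}, we allow a background structure, which may describe the
data of a program or a transition system.

\subsection{Syntax of \hfl}

Fix a finite vocabulary of relation symbols, each argument of which has sort
$\tN$ (numbers) or $\tD$ (data). A \emph{structure} $\A$ consists of a nonempty
set $D$ and an interpretation of the symbols. The sort $\tN$ always denotes
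$\N$. Terms $s,t$ are built from variables of the two sorts, zero and successor.
Types and formulas are given by
\begin{gather*}
 A ::= \tN \mid \tD \mid T, \qquad\qquad T ::= \tO \mid A\to T,\\
 \varphi,\psi ::= L \mid \varphi\lor\psi \mid \varphi\land\psi \mid
 \exists x.\varphi \mid \forall x.\varphi \mid x \mid \lambda x^A.\varphi \mid
 \varphi\,\psi \mid \varphi\,t \mid \mu x^T.\varphi \mid \nu x^T.\varphi .
\end{gather*}
Here $L$ is an atom $s=t$ or $R(\vec t\,)$, or the negation of an atom.
Quantifiers bind only variables of sort $\tN$ or $\tD$. Formulas are simply
typed, and a \emph{sentence} is a closed formula of type $\tO$. We put
$\ord(\tO)=0$, $\ord(\tN\to T)=\ord(\tD\to T)=\ord(T)$ and
$\ord(T'\to T)=\max(\ord(T')+1,\ord(T))$. The \emph{order} of a formula is the
largest order of the type of a subformula.

Addition and multiplication are definable by fixed-points~\cite{ktk21}. We
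therefore use decidable relations on numbers freely as atoms.

\begin{remark}\label{rem:arith}
Call a structure \emph{arithmetic} if $D=\{0\}$ and no relation symbol has an
argument of sort $\tD$. On such structures $\tD$ can be eliminated, by changing
it to $\tN$ and instantiating each quantifier over it with zero. For the empty
vocabulary we then obtain the logic of~\cite{ktk21}, where $\neq$ and the number
quantifiers are abbreviations.
\end{remark}

\subsection{Semantics of \hfl}

We let $\sem\tN=\N$ and $\sem\tD=D$, both ordered by equality, and
$\sem\tO=\{\bot<\top\}$. The set $\sem{A\to T}$ consists of the monotone
functions from $\sem A$ to $\sem T$, ordered pointwise. Each $\sem T$ is a
complete lattice in which joins and meets are computed pointwise. The value
$\sem\varphi_\rho$ under a valuation $\rho$ is defined as usual, with $\mu$ and
$\nu$ denoting the least fixed-point $\lfp$ and the greatest fixed-point $\gfp$.
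We write $\A\models\varphi$ if the sentence $\varphi$ has value $\top$. The
formula $\mu x^T.x$ is abbreviated to $\bot$ at every type.

\section{Absolute Sentences of Higher-Order Logic}\label{sec:hol}

In this section we define Henkin models and absoluteness, state the main
theorem, and reduce it to countable structures.

\subsection{Henkin Models}

The types of HOL are $\tN$ and $\tD$, of order $0$, and the relation types
$(\tau_1,\dots,\tau_k)$ for $k\ge0$. The order of a relation type is the least
positive number greater than the orders of all $\tau_i$. The \emph{objects}
over $\A$ of types $\tN$ and $\tD$, called \emph{base objects}, are the elements
of $\N$ and $D$. An object of type $(\tau_1,\dots,\tau_k)$ is a set of tuples of
objects of types $\tau_1,\dots,\tau_k$. Every object is labelled with its type.
Formulas are built from the atoms of the vocabulary, equalities and membership
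atoms $r(\vec u)$, using all connectives and quantifiers at all types. The order
of a formula is the largest order of its variables.

A set $H$ of objects is \emph{transitive} if it contains all base objects and
all components of the tuples that belong to its members. Formulas are evaluated
in $H$ by letting the quantifiers range over $H$.

\begin{definition}[Henkin model]
Let $n\geq1$. A \emph{Henkin model of order $n$} over $\A$ is a transitive set
$H$ of objects of order at most $n$ with the following properties.
\begin{itemize}
\item (Comprehension) Every relation of order at most $n$ that is defined in $H$
by a formula of order at most $n$, with parameters, belongs to $H$.
\item (Choice) Every binary relation in $H$ includes a function in $H$ with the
same domain.
\end{itemize}
The model \emph{regards} a relation $R\in H$ of type $(\tau,\tau)$ as
well-founded if every nonempty set in $H$ of type $(\tau)$ has an $R$-minimal
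element. The model is \emph{well-founded} if every such $R$ is really
well-founded.
\end{definition}

Well-founded models are the higher-order analogue of Mostowski's
$\beta$-models~\cite{mostowski61}. The \emph{full} model of order $n$, which
contains all objects of order at most $n$, is one of them. We write
$\A\models\theta$ for truth in the full model.

\begin{definition}[Absolute sentence]
An HOL sentence $\theta$ of order at most $n$ is \emph{$n$-absolute} if, for
every $\A$, it has the same truth value in all well-founded Henkin models of
order $n$ over $\A$. It is \emph{absolute} if it is $n$-absolute for some $n$.
\end{definition}

Discarding the objects of highest order from a well-founded Henkin model leaves
a well-founded Henkin model. Hence $n$-absolute sentences are $(n+1)$-absolute.

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
A class of structures is definable by a sentence of \hfl if and only if it is
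definable by an absolute sentence of HOL. More precisely:
\begin{enumerate}
\item From an \hfl sentence $\varphi$ of order $k$ one can compute a
$(k+2)$-absolute sentence $\varphi^*$ that is true in the same structures.
\item From $n$ one can compute an \hfl formula $\Tr_n(z^{\tN})$ such that, for
every $n$-absolute sentence $\theta$ and every structure $\A$,
\[
 \A\models\theta \quad\Longleftrightarrow\quad \A\models\Tr_n(\gn\theta).
\]
\end{enumerate}
\end{theorem}

Part~1 is proved in Section~\ref{sec:abs} and part~2 in
Section~\ref{sec:complete}. We shall use the following form of the Mostowski
collapse. View a transitive set of objects as a many-sorted first-order
structure. An elementary substructure contains every number and is extensional.
By recursion on the order of types, it is therefore isomorphic to a transitive
set of objects over a substructure of $\A$. The isomorphism fixes the base
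objects and the sets of numbers.

\begin{lemma}\label{lem:ls}
Two absolute sentences that agree on all countable structures agree on all
structures.
\end{lemma}
\begin{proof}
Let both be $n$-absolute, and let $\A$ be any structure. Collapse a countable
elementary substructure of the full model of order $n$ over $\A$. The result
$H$ is a Henkin model over a countable structure $\A_0$, because comprehension
and choice are first-order properties. A relation that $H$ regards as
well-founded embeds into one that the full model regards as well-founded, so $H$
is well-founded. Each of the two sentences thus has the same value in $\A$, in
$H$, and in $\A_0$.
\end{proof}

\subsection{Examples}

\begin{example}
The sentence in the introduction is $1$-absolute. A well-founded model correctly
decides whether $<_1$ and $<_2$ are well-orders. If they are, the usual proof of
comparability goes through in the model. So the model contains an isomorphism
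from one order onto an initial segment of the other, and this is the only such
isomorphism that exists. On the other hand, ``$D$ is uncountable'' agrees with
falsity on countable structures. By Lemma~\ref{lem:ls}, it is not equivalent to
any absolute sentence.
\end{example}

\begin{example}
Well-foundedness cannot be dropped from the definition of absoluteness. For a
computable relation $R$ on numbers, the formula
$\mu X.\lambda x.\forall y.(\neg R(y,x)\lor X\,y)$ defines the well-founded part
of $R$, which can be $\Pi^1_1$-complete. A set of numbers that belongs to all
Henkin models of order $n$ is hyperarithmetical, by the theorem of Gandy,
Kreisel and Tait~\cite{gkt60}.
\end{example}

\section{Absoluteness of \hfl}\label{sec:abs}

We first interpret \hfl inside a Henkin model $H$, and then compare this
interpretation with the standard one by a logical relation.

Let $\tN^*=\tN$, $\tD^*=\tD$ and
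$(A_1\to\dots\to A_j\to\tO)^*=(A_1^*,\dots,A_j^*)$. The order of $T^*$ is
$\ord(T)+1$. Base types are interpreted as before. For
$T=A_1\to\dots\to A_j\to\tO$, let $\sem T^H$ be the set of objects in $H$ of
type $T^*$ that are upward closed subsets of
$\sem{A_1}^H\times\dots\times\sem{A_j}^H$, ordered by inclusion. Application
takes a section of a relation, and abstraction is given by comprehension. The
least fixed-point of a definable monotone map on $\sem T^H$ is the intersection
of its prefixed-points, and the greatest is the union of its postfixed-points.

By induction on $\varphi$ of order $k$, these clauses define a value
$\sem\varphi^H_\rho$, monotone in $\rho$. They also give an HOL formula of order
at most $k+1$ that defines this value from $\rho$, uniformly in $H$. For
$\varphi$ of type $\tO$, let $\varphi^*$ be the HOL formula saying that the
value is true. In the full model we recover the standard semantics, so
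Theorem~\ref{thm:main}(1) follows from the next proposition.

\begin{proposition}\label{prop:abs}
Let $\varphi$ have type $\tO$ and order $k$, with free variables of sorts $\tN$
and $\tD$ only. In every well-founded Henkin model $H$ of order at least $k+2$,
we have $\sem\varphi^H_\rho=\sem\varphi_\rho$.
\end{proposition}
\begin{proof}
For $a\in\sem A^H$ and $b\in\sem A$, define $a\sqsubseteq b$ as follows. It is
equality at $\tN$ and $\tD$, and implication at $\tO$. At $A\to T$, it means
that $a\,a'\sqsubseteq b\,b'$ whenever $a'\sqsubseteq b'$. Induction on $T$
shows:
\begin{itemize}
\item[(R1)] if $a'\le a\sqsubseteq b\le b'$, then $a'\sqsubseteq b'$;
\item[(R2)] if $a\sqsubseteq b_i$ for all $i$, then $a\sqsubseteq\bigsqcap_i b_i$;
\item[(R3)] if $a$ is a union of elements $a_i\sqsubseteq b$, then $a\sqsubseteq b$.
\end{itemize}
We claim that $\sem\psi^H_\rho\sqsubseteq\sem\psi_{\rho'}$ for every subformula
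$\psi$, whenever $\rho\sqsubseteq\rho'$ pointwise. The proof is by induction on
$\psi$, and only the fixed-point operators need an argument. Let $f$ on
$\sem T^H$ and $f'$ on $\sem T$ be the maps defined by the body. By the
induction hypothesis, $a\sqsubseteq b$ implies $f(a)\sqsubseteq f'(b)$.

\emph{Case $\nu$.} Let $a$ be the greatest fixed-point of $f$ in $H$. By (R2),
there is a least $b$ with $a\sqsubseteq b$. Then $a=f(a)\sqsubseteq f'(b)$, so
$b\le f'(b)$. Hence $b\le\gfp(f')$, and $a\sqsubseteq\gfp(f')$ by (R1).

\emph{Case $\mu$.} We first reason inside $H$. Call $C\subseteq\sem T^H$ a
\emph{tower} if it is well-ordered by strict inclusion and
\[
 c=\bigcup\{f(c')\mid c'\in C,\ c'\subsetneq c\}\qquad\text{for all }c\in C.
\]
As in the usual proof of the recursion theorem, of any two towers one is an
initial segment of the other. So the union $C$ of all towers is a tower. This
uses only objects of order at most $k+2$. Put $u=\bigcup\{f(c)\mid c\in C\}$.
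By monotonicity, $c\subseteq f(c)\subseteq u$ for all $c\in C$. If $u$ were not
in $C$, then $C\cup\{u\}$ would be a larger tower. Thus $u\in C$ and
$f(u)\subseteq u$, so the least fixed-point of $f$ in $H$ is included in $u$.

Since $H$ is well-founded, $C$ is really well-ordered, and we may use induction
along $C$ outside $H$. If $c'\sqsubseteq\lfp(f')$ for all $c'\subsetneq c$ in
$C$, then $f(c')\sqsubseteq f'(\lfp(f'))=\lfp(f')$ for these $c'$, and so
$c\sqsubseteq\lfp(f')$ by (R3). Hence $u\sqsubseteq\lfp(f')$, and (R1) completes
the proof of the claim.

The claim shows that $\varphi$ is true if it is true in $H$. For the converse,
let $\overline\varphi$ be obtained by negating the literals and exchanging
$\lor$ with $\land$, $\exists$ with $\forall$, and $\mu$ with $\nu$. In any
Henkin model of sufficient order, put $\overline a=a$ at base types, and let
$\overline a\,b_1\cdots b_j$ be the negation of
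$a\,\overline{b_1}\cdots\overline{b_j}$. This is a definable order-reversing
involution of $\sem T^H$. By induction on $\psi$, it sends $\sem\psi^H_\rho$ to
$\sem{\overline\psi}^H_{\overline\rho}$ (cf.~\cite{lozes15}). So if $\varphi$ is
false in $H$, then $\overline\varphi$ is true in $H$, hence true, and $\varphi$
is false.
\end{proof}

\section{Solving Arithmetical Games}\label{sec:games}

This section provides the only construction of \hfl formulas that we need. The
\emph{table} of a sequence of $l$ elements of $D$ records the truth values of
all atoms, including equalities, whose data arguments come from the sequence
and whose number arguments are below $l$. It is a finite object.

\begin{definition}[Game]
Let $P\subseteq\N\times\N^\N$ and $z\in\N$. The game $G(\A,P,z)$ is played in
rounds $t=1,2,\dots$. In each round Eloise picks a number and an element of $D$,
and then Abelard does the same. The \emph{outcome} is the sequence
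$y=y_1y_2\cdots$, where $y_t$ codes the two numbers of round $t$ and the table
of the $2t$ elements picked so far. Eloise wins if $(z,y)\in P$, and Abelard
wins otherwise.
\end{definition}

\begin{proposition}\label{prop:games}
From an arithmetical definition of $P$ one can compute an \hfl formula
$\Phi_P(z)$ such that, for all $\A$ and $z$, Eloise has a winning strategy in
$G(\A,P,z)$ if $\A\models\Phi_P(z)$, and Abelard has one otherwise.
\end{proposition}

The idea is as follows. The winner of a play is computable from finitely many
Turing jumps of the outcome. Each jump can be computed by making guesses and
retracting the wrong ones. We keep the guesses on a stack, one stack for each
jump. The formula handles each stack with a continuation, which describes what
happens when the top guess is retracted.

\subsection{Words with Erasers}

Fix $r\ge1$. We use the letters $0$ and $1$, of \emph{rank} $r+1$, and the
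\emph{erasers} $\er j$ of rank $j$, for $1\le j\le r$. To \emph{process a word
at level $j$}, read it from left to right with an initially empty stack, popping
on $\er j$ and pushing every other letter. Let $U_r=\{0,1\}^*$. Let $U_{j-1}$
be the set of finite words over the letters of rank at least $j$ whose
processing at level $j$ never pops the empty stack and keeps the stack content
in $U_j$ at all times. Each $U_j$ is decidable, closed under prefixes, and
closed under appending $0$.

Let $a_1a_2\cdots$ be an infinite word with all prefixes in $U_0$. We track
letters by their positions. Let $L_0=\{1,2,\dots\}$. Let $L_j$ be the set of
positions that are pushed and never popped when the subword at $L_{j-1}$ is
processed at level $j$. Similarly, let $w_0(t)$ be the list $(1,\dots,t)$, and
let $w_j(t)$ be the list of positions on the stack after the subword at
$w_{j-1}(t)$ has been processed at level $j$.

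\begin{lemma}\label{lem:approx}
From an arithmetical definition of $P$ one can compute $r\geq1$ and a computable
function $\ell$ with the following property. For all $z$ and $y$, the letters
$a_t=\ell(z,y_1\cdots y_t)$ form a word with all prefixes in $U_0$, and the set
$L_r$ is infinite. The letters at the positions in $L_r$ are all $0$ if
$(z,y)\in P$, and all $1$ otherwise.
\end{lemma}

\begin{lemma}\label{lem:stack}
For every word with all prefixes in $U_0$, the following hold.
\begin{itemize}
\item[(W1)] If $a_t$ has rank greater than $j$, then $w_j(t)=w_j(t-1)\cdot t$.
\item[(W2)] If $a_t=\er i$, then $w_i(t-1)$ has a last element $s$, and
$w_j(t)=w_j(s-1)$ for all $j\ge i$.
\item[(W3)] If $t\in L_j$, then $w_j(t)$ lists $L_j\cap\{1,\dots,t\}$.
\end{itemize}
\end{lemma}

Both lemmas are elementary. They are proved in Appendices~\ref{ap:approx}
and~\ref{ap:stack}.

\subsection{The Formula}

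Take $r$ and $\ell$ from Lemma~\ref{lem:approx}. A position $h$ after $t$ rounds
is represented by a pair $\hat h=(E,p)$. The predicate $E:\tN\to\tD\to\tO$ is
the graph of the sequence of elements picked so far, indexed from $0$. The
number $p$ codes $y_1\cdots y_t$, and we write $|p|=t$. If the next round adds
the elements $d$ and $d'$, the new graph is
\[
 E' := \lambda i.\lambda e.\ E\,i\,e\ \lor\ (i=2|p|\land e=d)\ \lor\
 (i=2|p|+1\land e=d').
\]
There is a formula $\mathit{Step}(E',p,b,b',q)$ saying that $q$ extends $p$ by
the code of the numbers $b,b'$ and of the table of $E'$. Indeed, the entries of
a proposed table can be run through by number quantifiers. An entry such as
``$R$ fails of the $i$-th and $i'$-th elements'' is checked by
$\exists e.\exists e'.\,E'\,i\,e\land E'\,i'\,e'\land\neg R(e,e')$.

Let $T_0=(\tN\to\tD\to\tO)\to\tN\to\tO$ and $T_{j+1}=T_j\to T_j$. We use
variables $X,Z:T_r$ and $K_j:T_{j-1}$ for $1\le j\le r$. Put
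$k_j:=Z\,K_r\cdots K_j$, which has type $T_{j-1}$. To each letter $a$ we assign
a formula $B_a$ of type $T_0$:
\[
 B_0 := Z\,k_r\cdots k_1,\qquad B_1 := X\,k_r\cdots k_1,\qquad
 B_{\er i} := K_i\,k_{i-1}\cdots k_1 .
\]
Finally, let
\begin{align*}
 F &:= \lambda K_r\cdots\lambda K_1.\lambda E.\lambda p.\
   \exists b\,\exists d\,\forall b'\,\forall d'\,\exists q.\
   \mathit{Step}(E',p,b,b',q)\land
   \textstyle\bigvee_a\big(\ell(z,q)=a\land B_a\,E'\,q\big),\\
 \Phi_P(z) &:= (\mu X.\nu Z.F)\ \underbrace{\bot\cdots\bot}_{r}\ \bot\ p_0,
\end{align*}
where $p_0$ codes the empty sequence. We write $F(X,Z)$ for the value of $F$
at given values of $X$ and $Z$. By construction:
\begin{itemize}
\item[($\ast$)] $F(X,Z)\,\vec K\,\hat h$ is true if and only if Eloise has a move
at $h$ such that, for every reply, $B_a\,\hat h'$ is true. Here $h'$ is the
resulting position and $a$ is the letter that $\ell$ assigns to it.
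\end{itemize}

\begin{proof}[Proof (Proposition~\ref{prop:games})]
Let $W$ be the value of $\mu X.\nu Z.F$, and let $v$ be the truth value of
$\Phi_P(z)$. Call Eloise the \emph{favourite} if $v=\top$, and Abelard
otherwise. For ordinals $\xi$ we define $X_\xi,Z_\xi,G_\xi\in\sem{T_r}$ by
recursion:
\begin{align*}
 \text{if }v=\top:&\quad X_\xi=\textstyle\bigsqcup_{\eta<\xi}G_\eta,
   &&G_\xi=Z_\xi=\gfp(Z\mapsto F(X_\xi,Z));\\
 \text{if }v=\bot:&\quad X_\xi=W,\quad Z_\xi=\textstyle\bigsqcap_{\eta<\xi}G_\eta,
   &&G_\xi=F(X_\xi,Z_\xi).
\end{align*}
In both cases $G_\xi=F(X_\xi,Z_\xi)$. Moreover, $W$ is the join of the $G_\xi$
in the first case and their meet in the second. Hence, for every complete list
$\vec c$ of arguments:
\begin{itemize}
\item[(a)] if $Z_\xi\,\vec c=v$, then $G_\eta\,\vec c=v$ for some $\eta\le\xi$,
and we can take $\eta<\xi$ when $v=\bot$;
\item[(b)] if $X_\xi\,\vec c=v$, then $G_\eta\,\vec c=v$ for some $\eta$,
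and we can take $\eta<\xi$ when $v=\top$.
\end{itemize}

Let $h_t$ be the position after $t$ rounds. The favourite maintains an ordinal
$\xi_t$ and values $K^t_r,\dots,K^t_1$. Writing
$k^t_j=Z_{\xi_{t-1}}K^{t-1}_r\cdots K^{t-1}_j$ for $t\ge1$, the invariants are:
\begin{itemize}
\item[(I1)] $G_{\xi_t}\,K^t_r\cdots K^t_1\,\hat h_t=v$;
\item[(I2)] if $w_j(t)$ ends with $s$, where $1\le j\le r$, then $K^t_j=k^s_j$;
\item[(I3)] if $w_r(t)$ ends with $s$, then $\xi_t\le\xi_s$.
\end{itemize}
Initially $K^0_j=\bot$, and $\xi_0$ is chosen so that (I1) holds. By (I1) and
($\ast$), the favourite can play round $t$ so that $B_{a_t}\hat h_t=v$, where
$B_{a_t}$ is evaluated at $X_{\xi_{t-1}}$, $Z_{\xi_{t-1}}$ and $\vec K^{t-1}$.
The data are then updated as follows.
\begin{itemize}
\item Suppose $a_t\in\{0,1\}$. Put $K^t_j=k^t_j$ for all $j$, and obtain $\xi_t$
from $\xi_{t-1}$ by (a) if $a_t=0$ and by (b) if $a_t=1$. This gives (I1). By
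(W1), every $w_j(t)$ ends with $t$, so (I2) and (I3) hold.
\item Suppose $a_t=\er i$, and let $s$ be the last element of $w_i(t-1)$. By
(I2), $K^{t-1}_i=k^s_i$. Therefore
\[
 v=B_{a_t}\hat h_t=
 Z_{\xi_{s-1}}\,K^{s-1}_r\cdots K^{s-1}_i\ k^t_{i-1}\cdots k^t_1\ \hat h_t .
\]
Put $K^t_j=K^{s-1}_j$ for $j\ge i$ and $K^t_j=k^t_j$ for $j<i$. By (a), some
$\xi_t\le\xi_{s-1}$ satisfies (I1). For $j<i$, (I2) follows from (W1). For
$j\ge i$ we have $w_j(t)=w_j(s-1)$ by (W2), so (I2) and (I3) follow from the
invariants at time $s-1$.
\end{itemize}

Suppose that the favourite loses a play of this strategy. Let $t_1<t_2<\cdots$
enumerate $L_r$. By (W3) and (W1), the list $w_r(t_{m+1}-1)$ ends with $t_m$. So
$\xi_{t_{m+1}-1}\le\xi_{t_m}$ by (I3). By Lemma~\ref{lem:approx}, the letters
$a_{t_m}$ are all $1$ if $v=\top$, and all $0$ if $v=\bot$. In either case (a)
and (b) give $\xi_{t_{m+1}}<\xi_{t_{m+1}-1}$. Hence
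$\xi_{t_1}>\xi_{t_2}>\cdots$, which is impossible.
\end{proof}

\section{Expressive Completeness}\label{sec:complete}

We now prove Theorem~\ref{thm:main}(2). Fix $n\ge1$. We build a well-founded
Henkin model by a deterministic transfinite process that adds one object at a
time. A player may present a fake run of this process, indexed by an ill-founded
order. But a fake run cannot leave the real one at a first point, since the
process is deterministic. The real run can thus be recognized by comparing the
two, and the comparison is arithmetical because all objects have bounded order.

\subsection{Canonical Models}

Let $\B$ be a structure whose domain is a subset of $\N$. A \emph{frame} over
$\B$ is a transitive set $S$ of objects of order at most $n+1$, with a linear
order $\prec$ such that:
\begin{itemize}
\item $\prec$ begins with the objects of type $\tN$, followed by those of type
$\tD$, each in their natural order;
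\item the components of the tuples in an object precede that object.
\end{itemize}
Every initial segment that contains the base objects is again a frame. We write
$S_{\prec a}$ for the segment below $a$. An \emph{extended formula} is a formula
of order at most $n+1$ that may also use $\prec$, between variables of any
types.

A \emph{description} in $S$ is an extended formula $\chi(\vec u;\vec p\,)$,
where the variables $\vec u$ have order at most $n$, together with values in $S$
for $\vec p$. It describes the relation consisting of the tuples $\vec u$ from
$S$ that satisfy $\chi$ in $S$. We order descriptions first by the G\"odel
number of $\chi(\vec u;\vec p\,)$, and then lexicographically by the parameters.
The frame is \emph{closed} if it contains all the objects described in it. If
there is a least description whose object is not in $S$, we denote that object
by $\nxt(S)$.

\begin{definition}[Candidate]
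A \emph{candidate} is a closed frame $S$ such that $a=\nxt(S_{\prec a})$ for
every $a\in S$ that is not a base object. Let $S$ and $S'$ be distinct
candidates over $\B$, and let $J$ be their largest common initial segment as
ordered sets. We say that $S$ \emph{beats} $S'$ if $J=S$ or $S\setminus J$ has a
least element.
\end{definition}

For each $\chi$, an extended formula $\mathit{Next}_\chi(a)$ expresses that
$a=\nxt(S_{\prec a})$ and that the least description in question uses $\chi$. To
write it, relativize quantifiers to $\prec a$, and note that only finitely many
formulas precede $\chi$. Closedness is expressed by a set of extended sentences.

\begin{lemma}\label{lem:compare}
Let $S$ and $S'$ be distinct candidates over $\B$. If $S$ is well-ordered, then
$S$ beats $S'$, and $S'$ does not beat $S$.
\end{lemma}
\begin{proof}
The first assertion is clear. Suppose that each beats the other. If $J=S$, then
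$J\ne S'$, so $S'\setminus J$ has a least element. This element is $\nxt(J)$,
although $J=S$ is closed. The case $J=S'$ is symmetric. Otherwise both
$S\setminus J$ and $S'\setminus J$ have least elements. Both are equal to
$\nxt(J)$, which contradicts the maximality of $J$.
\end{proof}

\begin{lemma}\label{lem:canon}
There is a unique well-ordered candidate $S_\B$ over $\B$. It is countable, and
every set of numbers in it is defined in it by an extended formula without
parameters. Its objects of order at most $n$ form a well-founded Henkin model of
order $n$.
\end{lemma}
\begin{proof}
Start with the base objects. As long as the current frame $S$ is not closed,
append $\nxt(S)$, which exists because $S$ is well-ordered. At limit stages take
unions. The objects over $\B$ form a set, so the process stops, and it yields a
well-ordered candidate $S=S_\B$. Uniqueness follows from
Lemma~\ref{lem:compare}.

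Let $S_0$ consist of the elements of $S$ that are definable by extended formulas
without parameters. It is countable and contains all base objects. It is an
elementary substructure, because $\prec$ provides definable Skolem functions. In
particular it is closed, and each of its non-base elements satisfies some
$\mathit{Next}_\chi$. Its collapse is thus a well-ordered candidate, and so
equals $S$. Hence $S$ is countable. The collapse fixes sets of numbers, so all
sets of numbers in $S$ belong to $S_0$.

Comprehension holds because $S$ is closed, and choice holds because we can pick
$\prec$-least witnesses. It remains to prove well-foundedness. Let $R\in S$ have
type $(\tau,\tau)$ and order at most $n$, and suppose that $S$ regards it as
well-founded. We reason inside $S$, where comprehension holds for all extended
formulas. Let $R^+$ be the transitive closure of $R$. By recursion along $R^+$,
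define a function $f$ from type $\tau$ to type $(\tau)$ by
\[
 f(a)=\text{the $\prec$-least set of type $(\tau)$ that differs from $f(b)$ for
 all $b\mathrel{R^+}a$}.
\]
There is such a set, for instance
$\{b\mid b\mathrel{R^+}a,\ b\notin f(b)\}$. The graph of $f$ has order at most
$n+1$, so the recursion can be carried out in $S$. If $b\mathrel Ra$, then every
set excluded at $b$ is excluded at $a$, and so is $f(b)$. Hence
$f(b)\prec f(a)$. Since $\prec$ is really a well-order, $R$ is really
well-founded.
\end{proof}

\subsection{An Arithmetical Referee}

The \emph{diagram} of an infinite sequence $g$ of elements of a structure is the
sequence $x$ of the tables of its prefixes. It determines a copy $\B_x$ of the
substructure enumerated by $g$, whose domain is
$\{i\mid g(i)\ne g(j)\text{ for all }j<i\}$.

\begin{lemma}\label{lem:referee}
From $n$ one can compute an arithmetical relation $\Win(x,z,u,u')$, with
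$z\in\N$ and $x,u,u'\in\N^\N$, such that the following hold for every diagram
$x$ and every extended sentence $\theta$.
\begin{enumerate}
\item If $S_{\B_x}\models\theta$, there is a $u$ such that
$\Win(x,\gn\theta,u,u')$ holds for all $u'$.
\item If $S_{\B_x}\not\models\theta$, there is a $u'$ such that
$\Win(x,\gn\theta,u,u')$ fails for all $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{code} of a countable frame over $\B_x$ is an element of $\N^\N$ that
presents an isomorphic copy with domain $\N$. It gives the type of each element,
the base object that each element of order $0$ stands for, the membership
relations, the order, and the satisfaction relation for extended formulas.

Being a code is arithmetical in the data and $x$. One has to require that the
base objects are listed correctly, that membership is extensional, that the
order satisfies the frame conditions, and that satisfaction obeys Tarski's
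clauses. Each element then denotes an object, by recursion on the order of its
type. Using the satisfaction relation and the formulas $\mathit{Next}_\chi$, we
see that being a code of a candidate satisfying a given sentence is arithmetical
as well.

Given two codes, write $i\sim i'$ if the element $i$ of the first and the
element $i'$ of the second denote the same object. For base objects this can be
read off the codes. For other objects, $i\sim i'$ holds if and only if their
types are equal and every tuple in either one is componentwise $\sim$-related to
a tuple in the other. Unfolding this clause $n+1$ times gives an arithmetical
definition of $\sim$. An element $i$ denotes a member of the common segment $J$
if and only if there is an $i'\sim i$ such that $\sim$ is an order isomorphism
between the predecessors of $i$ and those of $i'$. So ``beats'' is arithmetical
in the two codes.

Let $\Win(x,\gn\theta,u,u')$ say that $u$ codes a candidate $S$ over $\B_x$ that
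satisfies $\theta$, and that, if $u'$ codes a candidate $S'$ over $\B_x$ that
satisfies $\neg\theta$, then $S$ beats $S'$. Such $S$ and $S'$ are necessarily
distinct. By Lemma~\ref{lem:canon}, $S_{\B_x}$ has a code. By
Lemma~\ref{lem:compare}, this code serves as $u$ in case~1 and as $u'$ in
case~2.
\end{proof}

\subsection{Proof of the Main Theorem}

One obstacle remains. The code of the canonical model depends on a complete
enumeration of the structure, and a formula has no such enumeration at its
disposal. We let the players build one together while they present their codes.

\begin{proposition}\label{prop:truth}
From $n$ one can compute an \hfl formula $\Tr_n(z)$ with the following property.
For every countable $\A$ and every extended sentence $\theta$, there is a
diagram $x$ with $\B_x\cong\A$ such that
\[
 \A\models\Tr_n(\gn\theta)\quad\Longleftrightarrow\quad S_{\B_x}\models\theta .
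\]
\end{proposition}
\begin{proof}
We group the rounds of a play into \emph{turns}, owned alternately by Eloise and
Abelard, starting with Eloise. In the first round of a turn, the number picked
by its owner is read as a pair $\langle m,l\rangle$. The turn lasts $l+1$
rounds. We call $m$ the \emph{number} of the turn, and the $l+1$ elements picked
by the owner its \emph{block}. All other moves are ignored.

Let $g$ be the concatenation of all blocks, and let $x$ be its diagram. Let $u$
and $u'$ be the sequences of numbers of the turns of Eloise and of Abelard. The
sequences $x$, $u$ and $u'$ are computable from the outcome $y$. So there is an
arithmetical set $P$ such that, for all outcomes, $(z,y)\in P$ if and only if
$\Win(x,z,u,u')$. Let $\Tr_n:=\Phi_P$.

By Proposition~\ref{prop:games}, one player has a winning strategy $\sigma$ in
$G(\A,P,\gn\theta)$. This player is Eloise if $\A\models\Tr_n(\gn\theta)$, and
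Abelard otherwise. We claim that there is an enumeration $g$ of all of $D$ such
that every infinite sequence of numbers occurs as the sequence of the opponent's
turn numbers in some play that follows $\sigma$ and produces $g$.

Let $d_1,d_2,\dots$ list $D$, possibly with repetitions. Let $s_0,s_1,\dots$ list
the finite sequences of numbers, each after its proper prefixes. We construct
positions $h_i$ that follow $\sigma$ and end just before a turn of the opponent,
such that the opponent's turn numbers in $h_i$ are $s_i$. Writing $g_i$ for the
concatenation of the blocks in $h_i$, we ensure that $g_i$ extends $g_{i-1}$.
Ignored moves of the opponent are chosen arbitrarily.

The position $h_0$ is empty if $\sigma$ belongs to Abelard, and consists of the
first turn otherwise. For $i>0$, write $s_i=s_j\cdot m$ with $j<i$. From $h_j$,
let the opponent play the turn with number $m$ whose block extends $g_j$ to
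$g_{i-1}\cdot d_i$. Then play the next turn according to $\sigma$, and call the
result $h_i$. The union $g$ of the $g_i$ enumerates $D$. For any infinite
sequence of numbers, the positions attached to its prefixes extend one another.
They form a play that follows $\sigma$ and produces $g$. This proves the claim.

Let $x$ be the diagram of this $g$, so that $\B_x\cong\A$. If $\sigma$ belongs
to Eloise, then for every $u'$ there is a $u$ with $\Win(x,\gn\theta,u,u')$. By
Lemma~\ref{lem:referee}(2), $S_{\B_x}\models\theta$. If $\sigma$ belongs to
Abelard, then for every $u$ there is a $u'$ for which $\Win(x,\gn\theta,u,u')$
fails. By Lemma~\ref{lem:referee}(1), $S_{\B_x}\not\models\theta$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:main}(2))]
Let $\theta$ be $n$-absolute. Let $\A$ be countable, and take $x$ from
Proposition~\ref{prop:truth}. By Lemma~\ref{lem:canon} and absoluteness,
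$S_{\B_x}\models\theta$ holds if and only if $\B_x\models\theta$, that is, if
and only if $\A\models\theta$. So $\theta$ and $\Tr_n(\gn\theta)$ agree on
countable structures. By part~1 of the theorem, $\Tr_n(\gn\theta)$ is equivalent
to an absolute sentence. By Lemma~\ref{lem:ls}, the two agree on all structures.
\end{proof}

\section{Definability over the Natural Numbers}\label{sec:arith}

We now consider the arithmetic structures $(\N,X)$ of Remark~\ref{rem:arith},
where $X$ is a set of numbers. A relation $Q\subseteq\N\times\mathcal P(\N)$ is
\emph{definable in \hfl} if there is a formula $\varphi(k)$ such that $Q(k,X)$
holds exactly when $(\N,X)\models\varphi(k)$.

\emph{Higher-order arithmetic} (HOA) is the theory in the $\tD$-free language of
HOL with the Peano axioms, including induction for sets, and with
extensionality, comprehension and choice at all types. A relation is
\emph{provably $\Delta^1_2$} if it is defined by a $\Sigma^1_2$ formula that HOA
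proves equivalent to a $\Pi^1_2$ formula.

We use three observations. First, a theorem of HOA holds in all Henkin models of
order $n$, provided that $n$ bounds the orders in its proof. Second, a
$\Sigma^1_2$ formula that holds in a well-founded Henkin model is true. This is
because a $\Pi^1_1$ formula is equivalent, both in the model and in reality, to
the well-foundedness of a tree computed from its
parameters~\cite[Section~V.1]{simpson09}. Third, for $\A=(\N,X)$ the structure
$\B_x$ in Proposition~\ref{prop:truth} is $\A$ itself. So $\Tr_n$ defines the
theory of the canonical model $S_{(\N,X)}$, uniformly in $X$.

\begin{theorem}\label{thm:delta}
A relation $Q\subseteq\N\times\mathcal P(\N)$ is definable in \hfl if and only
if it is provably $\Delta^1_2$ in HOA.
\end{theorem}
\begin{proof}
Let $Q$ be defined by a $\Sigma^1_2$ formula $\sigma(k,X)$. Suppose that HOA
proves $\sigma\leftrightarrow\pi$, with $\pi$ a $\Pi^1_2$ formula, using orders
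at most $n$. If $\sigma(k,X)$ holds in $S_{(\N,X)}$, then it is true. Otherwise
the $\Sigma^1_2$ formula $\neg\pi(k,X)$ holds in $S_{(\N,X)}$, so it is true and
$\sigma(k,X)$ is false. Hence $Q$ is defined by
$\exists z.\,z=\gn{\sigma(\underline k,X)}\land\Tr_n(z)$, where $\underline k$
is the numeral for $k$.

Conversely, let $\varphi(k)$ define $Q$. The proof of
Proposition~\ref{prop:abs} for this $\varphi$ uses finitely many types and
finitely many instances of comprehension. Call \emph{small model} a countable
extensional structure over $(\N,X)$ for these types that satisfies these
instances and is well-founded. Being a code of a small model is a $\Pi^1_1$
property. Let $\sigma(k,X)$ say that some small model satisfies $\varphi^*(k)$,
and let $\pi(k,X)$ say that all small models do. These formulas are $\Sigma^1_2$
and $\Pi^1_2$ respectively.

HOA proves that a small model exists, by the argument of Lemma~\ref{lem:ls}
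applied to finitely many formulas, with Skolem functions given by choice. It
also proves that every small model evaluates $\varphi^*(k)$ correctly. Indeed,
for fixed $\varphi$, the proof of Proposition~\ref{prop:abs} consists of
finitely many definitions by comprehension and finitely many well-founded
inductions, at fixed types. So HOA proves that both $\sigma$ and $\pi$ are
equivalent to $\varphi^*$.
\end{proof}

The same argument extracts witnesses from proofs.

\begin{corollary}\label{cor:witness}
From a proof in HOA of $\forall X\,\exists Y\,\sigma(X,Y)$, with $\sigma$ a
$\Sigma^1_2$ formula, one can compute an \hfl formula $\varphi(k)$ such that
$\sigma(X,\{k\mid(\N,X)\models\varphi(k)\})$ holds for every $X$.
\end{corollary}
\begin{proof}
Let $n$ bound the orders in the proof. Then $S_{(\N,X)}$ contains a
$\prec$-least $Y$ for which it satisfies $\sigma(X,Y)$, and $\sigma(X,Y)$ is
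true. Let $\theta_k$ be the extended sentence saying that $k$ belongs to this
$Y$. Take $\varphi(k):=\exists z.\,z=\gn{\theta_k}\land\Tr_n(z)$.
\end{proof}

For the empty vocabulary, we obtain the following description of the sets
definable in the logic of~\cite{ktk21}.

\begin{corollary}\label{cor:core}
A set of numbers is definable in \hfl if and only if, for some $n$, it belongs
to every well-founded Henkin model of order $n$ over $\N$.
\end{corollary}
\begin{proof}
A set defined by a formula of order $k$ belongs to every well-founded Henkin
model of order $k+2$, by Proposition~\ref{prop:abs} and comprehension.
Conversely, a set that lies in all such models of order $n$ lies in the
canonical model $S_\N$. By Lemma~\ref{lem:canon}, it is defined there by an
extended formula $\chi(k)$ without parameters. It is therefore defined by
$\exists z.\,z=\gn{\chi(\underline k)}\land\Tr_n(z)$.
\end{proof}

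\begin{remark}
The infinitary proof system of Kori, Tsukada and Kobayashi~\cite{ktk21} is
sound, and it proves every valid sequent whose free variables have type $\tN$ or
$\tN^k\to\tO$. So an $n$-absolute sentence $\theta$ of pure arithmetic is true
if and only if $\vdash\Tr_n(\gn\theta)$ has an infinitary proof. Their system is
thus complete, through our translation, for all absolute statements of
higher-order arithmetic, although it has no quantifier rules for predicates.
\end{remark}

\section{Related Work}\label{sec:related}

\subsection{Expressiveness of Fixed-Point Logics}

The first-order fragment of \hfl is well understood. Lubarsky~\cite{lubarsky93}
located its definable sets in the constructible hierarchy.
Bradfield~\cite{bradfield03} characterized them by games whose winning
conditions are Boolean combinations of $\Sigma^0_2$ sets.
M\"ollerfeld~\cite{moellerfeld02} related the corresponding formal theory to
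$\Pi^1_2$-comprehension. Theorem~\ref{thm:delta} and Corollary~\ref{cor:core}
show that passing to all finite types leads to full higher-order arithmetic.

The closest earlier work on \hfl is that of Tsukada~\cite{tsukada20}. He gave a
game semantics for the logic and showed that parity games do not suffice for it.
A $\Delta^1_2$ upper bound follows from such a game semantics; our
Theorem~\ref{thm:delta} identifies the part of $\Delta^1_2$ that is attained. On
finite transition systems, Bruse, Kronenberger and Lange~\cite{bkl22} captured
bisimulation-invariant exponential time classes by a polyadic variant of HFL.
That result concerns finite structures and a logic without a type of numbers.

\subsection{Absolute Logics and Infinite Games}

The idea of characterizing a logic by absoluteness is due to
Barwise~\cite{barwise72}, who did so for $L_{\infty\omega}$ with respect to
Kripke--Platek set theory. Burgess~\cite{burgess77} studied stronger absolute
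logics, including one based on Borel games. These logics have infinitary syntax.
Theorem~\ref{thm:main} gives a characterization of this kind for a finitary
logic that was introduced for an unrelated purpose.

Several ingredients of our proof are adaptations of known ideas. Games in which
the players present models, and a Borel referee detects the ill-founded one,
were introduced by Friedman~\cite{friedman71}. They were refined by Martin, by
Montalb\'an and Shore~\cite{ms12}, by Hachtman~\cite{hachtman17}, and by
Aguilera and Kouptchinsky~\cite{ak24}. These authors use levels of G\"odel's $L$
and obtain sharp Borel ranks. Our canonical model is a variant of $L$ and of the
ramified analytical hierarchy~\cite{bhp69}, chosen to avoid fine structure. The
joint construction of an enumeration in Proposition~\ref{prop:truth} follows the
Vaught transform~\cite{vaught74} and the game formula of
Kechris~\cite{kechris78}.

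Erasers were used by Duparc~\cite{duparc01} to climb the Borel hierarchy, and
Serre~\cite{serre06} used iterated stack limits as winning conditions of
arbitrary finite Borel rank. Our continuation arguments play the role of the
sets of return states in Walukiewicz's solution of pushdown
games~\cite{walukiewicz01}. The determinacy asserted in
Proposition~\ref{prop:games} is a special case of Martin's
theorem~\cite{martin75}; what we need in addition is a formula that defines the
winner.

\section{Conclusion}\label{sec:concl}

We have shown that \hfl is exactly the absolute fragment of higher-order logic,
and that over the natural numbers it defines exactly the provably $\Delta^1_2$
relations of higher-order arithmetic. A verification problem can therefore be
shown expressible in \hfl by an ordinary mathematical argument about
certificates, without designing a reduction.

We have not optimized the order of $\Tr_n$, and our result does not match the
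orders of the two logics level by level. Our translation also uses relation
symbols both positively and negatively. We do not know whether an absolute
property that is monotone in a symbol can always be defined without negating
that symbol.

\begin{thebibliography}{99}\small

\bibitem{ak24} J.~P. Aguilera and T.~Kouptchinsky. The limits of determinacy in
higher-order arithmetic. arXiv:2411.04786, 2024.

\bibitem{barwise72} J.~Barwise. Absolute logics and $L_{\infty\omega}$.
\emph{Ann. Math. Logic} 4, 1972.

\bibitem{bhp69} R.~Boyd, G.~Hensel and H.~Putnam. A recursion-theoretic
characterization of the ramified analytical hierarchy. \emph{Trans. Amer. Math.
Soc.} 141, 1969.

\bibitem{bradfield03} J.~C. Bradfield. Fixpoints, games and the difference
hierarchy. \emph{RAIRO Theor. Inform. Appl.} 37(1), 2003.

\bibitem{bkl22} F.~Bruse, D.~Kronenberger and M.~Lange. Capturing
bisimulation-invariant exponential-time complexity classes. arXiv:2209.10311,
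2022.

\bibitem{burgess77} J.~P. Burgess. Descriptive set theory and infinitary
languages. \emph{Zbornik Radova Mat. Inst. Beograd} 2(10), 1977.

\bibitem{bor18} T.~Cathcart Burn, C.-H.~L. Ong and S.~J. Ramsay. Higher-order
constrained Horn clauses for verification. \emph{Proc. ACM Program. Lang.}
2(POPL), 2018.

\bibitem{duparc01} J.~Duparc. Wadge hierarchy and Veblen hierarchy, part I:
Borel sets of finite rank. \emph{J. Symbolic Logic} 66(1), 2001.

\bibitem{friedman71} H.~M. Friedman. Higher set theory and mathematical
practice. \emph{Ann. Math. Logic} 2, 1971.

\bibitem{gkt60} R.~O. Gandy, G.~Kreisel and W.~W. Tait. Set existence.
\emph{Bull. Acad. Polon. Sci.} 8, 1960.

\bibitem{hachtman17} S.~Hachtman. Calibrating determinacy strength in levels of
the Borel hierarchy. \emph{J. Symbolic Logic} 82(2), 2017.

\bibitem{jw96} D.~Janin and I.~Walukiewicz. On the expressive completeness of
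the propositional mu-calculus with respect to monadic second order logic. In
\emph{CONCUR}, 1996.

\bibitem{kechris78} A.~S. Kechris. Forcing in analysis. In \emph{Higher Set
Theory}, Lecture Notes in Mathematics 669, Springer, 1978.

\bibitem{ktw18} N.~Kobayashi, T.~Tsukada and K.~Watanabe. Higher-order program
verification via HFL model checking. In \emph{ESOP}, 2018.

\bibitem{ktk21} M.~Kori, T.~Tsukada and N.~Kobayashi. A cyclic proof system for
HFL$_{\mathbb N}$. In \emph{CSL}, LIPIcs 183, 29:1--29:22, 2021.

\bibitem{lozes15} \'E.~Lozes. A type-directed negation elimination. In
\emph{FICS}, 2015.

\bibitem{lubarsky93} R.~S. Lubarsky. $\mu$-definable sets of integers.
\emph{J. Symbolic Logic} 58, 1993.

\bibitem{martin75} D.~A. Martin. Borel determinacy. \emph{Ann. of Math.} 102,
1975.

\bibitem{moellerfeld02} M.~M\"ollerfeld. \emph{Generalized Inductive
Definitions: The $\mu$-Calculus and $\Pi^1_2$-Comprehension}. PhD thesis,
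Universit\"at M\"unster, 2002.

\bibitem{ms12} A.~Montalb\'an and R.~A. Shore. The limits of determinacy in
second-order arithmetic. \emph{Proc. London Math. Soc.} 104, 2012.

\bibitem{mostowski61} A.~Mostowski. Formal system of analysis based on an
infinitistic rule of proof. In \emph{Infinitistic Methods}, Pergamon, 1961.

\bibitem{serre06} O.~Serre. Games with winning conditions of high Borel
complexity. \emph{Theoret. Comput. Sci.} 350, 2006.

\bibitem{simpson09} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic},
2nd edition. Cambridge University Press, 2009.

\bibitem{tsukada20} T.~Tsukada. On computability of logical approaches to
branching-time property verification of programs. In \emph{LICS}, 886--899,
2020.

\bibitem{vaught74} R.~L. Vaught. Invariant sets in topology and logic.
\emph{Fund. Math.} 82, 1974.

\bibitem{vv04} M.~Viswanathan and R.~Viswanathan. A higher order modal fixed
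point logic. In \emph{CONCUR}, 2004.

\bibitem{walukiewicz01} I.~Walukiewicz. Pushdown processes: games and
model-checking. \emph{Inform. and Comput.} 164(2), 2001.

\bibitem{wtok19} K.~Watanabe, T.~Tsukada, H.~Oshikawa and N.~Kobayashi.
Reduction from branching-time property verification of higher-order programs to
HFL validity checking. In \emph{PEPM}, 2019.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:approx}}\label{ap:approx}

The proof iterates the construction behind Shoenfield's limit lemma.

\begin{proof}[Proof (Lemma~\ref{lem:approx})]
Let $v_0$ be the sequence $z\,y_1y_2\cdots$, and let $v_{j+1}$ be the Turing
jump of $v_j$. By Post's theorem, we can compute an $r\geq1$ and an oracle
machine that decides $(z,y)\in P$ from $v_r$, for all $z$ and $y$. Let $u_r$ be
the word $000\cdots$ if $(z,y)\in P$, and $111\cdots$ otherwise.

For $j=r,\dots,1$, suppose that $u_j$ is an infinite word with all prefixes in
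$U_j$, and that a fixed machine $M_j$ prints it from the oracle $v_j$. We
construct a machine $M_{j-1}$ that prints, from $v_{j-1}$, an infinite word
$u_{j-1}$ with all prefixes in $U_{j-1}$. When $u_{j-1}$ is processed at level
$j$, the letters that are pushed and never popped will spell $u_j$.

At step $t$, approximate $v_j$ by the set of indices below $t$ of machines that
halt within $t$ steps, consulting only the first $t$ entries of $v_{j-1}$. Run
$M_j$ for $t$ steps with this set as its oracle. Let $\gamma_t$ be the longest
prefix of its output that belongs to $U_j$. The approximations converge
pointwise to $v_j$, and each prefix of $u_j$ is printed after finitely many
steps and queries. So, for every $m$, almost all $\gamma_t$ begin with the first
$m$ letters of $u_j$.

Let $\beta$ be the stack obtained by processing, at level $j$, the $t-1$ letters
that $M_{j-1}$ has printed so far. The $t$-th letter is:
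\begin{itemize}
\item $\er j$, if $\beta$ is not a prefix of $\gamma_t$;
\item the letter that follows $\beta$ in $\gamma_t$, if $\beta$ is a proper
prefix of $\gamma_t$;
\item $0$, if $\beta=\gamma_t$.
\end{itemize}
The empty stack is never popped. The stack stays in $U_j$, because $U_j$ is
closed under prefixes and under appending $0$. Hence all prefixes of $u_{j-1}$
are in $U_{j-1}$.

Fix $m$, and let $\gamma$ consist of the first $m$ letters of $u_j$. Consider the
steps from the point on where every $\gamma_t$ begins with $\gamma$. While the
stack is incomparable with $\gamma$, it is popped. Once it is a proper prefix of
$\gamma$, it is extended along $\gamma$. Once it begins with $\gamma$, its first
$m$ cells are never popped again. Thus the letters that are never popped spell
$u_j$, as required.

The $t$-th letter of $u_0$ is a total computable function of $z$ and
$y_1\cdots y_t$, which we take as $\ell$. By induction on $j$, the subword of
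$u_0$ at $L_j$ is $u_j$.
\end{proof}

\section{Proof of Lemma~\ref{lem:stack}}\label{ap:stack}

\begin{proof}[Proof (Lemma~\ref{lem:stack})]
By the definition of $U_0,\dots,U_r$, all lists $w_j(t)$ are defined, and the
letters at $w_j(t)$ spell a word in $U_j$.

(W1) follows by induction on $j$. If $w_{j-1}(t)=w_{j-1}(t-1)\cdot t$ and $a_t$
has rank greater than $j$, then the last step of the processing at level $j$
pushes $t$.

We prove (W2) by induction on $t$, together with the following statement:
\begin{itemize}
\item[(W0)] if $w_j(t)$ ends with $s$, then $w_j(t)=w_j(s-1)\cdot s$.
\end{itemize}
For $j$ below the rank of $a_t$, (W0) is (W1). Now let $a_t=\er i$. By (W1),
$w_{i-1}(t)=w_{i-1}(t-1)\cdot t$. So $w_i(t-1)$ is nonempty, and $w_i(t)$ is
obtained from it by removing its last element $s$. By (W0) at time $t-1$, we get
$w_i(t)=w_i(s-1)$. For $j\ge i$, the list $w_j$ is determined by $w_i$, so
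$w_j(t)=w_j(s-1)$. This is (W2). For these $j$, (W0) at time $t$ follows from
(W0) at time $s-1$.

(W3) follows by induction on $j$, the case $j=0$ being trivial. Let $t\in L_j$.
Then $t\in L_{j-1}$, so $w_{j-1}(t)$ lists $L_{j-1}\cap\{1,\dots,t\}$. Hence
$w_j(t)$ is the stack just after $t$ is pushed, in the processing of the subword
at $L_{j-1}$. Since $t$ is never popped, no position below it on this stack is
ever popped. Every other position up to $t$ has already been popped or was never
pushed. So $w_j(t)$ lists $L_j\cap\{1,\dots,t\}$.
\end{proof}

\end{document}
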